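# A sharp finite-degree law for the zeros of Jacobi polynomials, valid for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Studden found the limit distribution of the zeros of $P_n^{(\alpha_n,\beta_n)}$ under convergence hypotheses on the parameters. We replace this limit theorem by an inequality. For all $n\ge2$ and $\alpha,\beta>-1$, the zero distribution is within Kolmogorov distance $b/(n+\frac12)$ of an explicit Wachter law, and we determine the optimal constant $b<1$ for every pair $(\alpha,\beta)$. We also locate every zero with sharp constants and settle a conjecture of Krasikov on the extreme zeros. The key fact is that the WKB phase of the $k$th zero is monotone in the degree.

## 1. Previous results

Theorem 2.2 of Dette and Studden [DS] gives the weak limit of the rescaled zeros of $P_n^{(\alpha_n,\beta_n)}$, provided four auxiliary limits exist. It gives no rate. Later work goes in four directions.

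* **Weak limits.** Other proofs and extensions are due to Faldey and Gawronski [FG], Kuijlaars and Van Assche [KV], and Auer, Voit and Woerner [AVW].
* **Strong asymptotics.** Bosbach and Gawronski [BG], Dunster [D], and Gil, Segura and Temme [GST] treat prescribed parameter regimes as $n\to\infty$.
* **Extreme zeros.** Krasikov [K] bounded the second-order term uniformly in the parameters, with a constant between $3$ and $9$. He conjectured that the asymptotic constant is the Airy constant $3.7115\ldots$, uniformly in the parameters. See also [Ni].
* **Monotonicity and Bessel bounds.** Castillo and Rafaeli [CR] settled Gautschi's conjectures and derived finite-degree bounds in terms of Bessel zeros. They showed that the angles of the zeros, multiplied by $n+\frac{\alpha+\beta+1}2$, are all monotone in $n$ in a common direction exactly when $(4\beta^2-1)(\alpha^2+3\beta^2-1)\ge0$. For Bessel functions themselves, uniform phase enclosures are due to Filonov, Levitin, Polterovich and Sher [FLPS].

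To my knowledge, Theorems 1, 2, 3 and 5 below are new. Within a fixed regime, the known expansions can reach higher order. The gain here is that the bounds are uniform over all parameters, and that Theorems 1 and 2 hold at finite degree with optimal constants.

## 2. Results

Let $\alpha,\beta>-1$. Let $x_{n,1}<\dots<x_{n,n}$ be the zeros of $P_n^{(\alpha,\beta)}$, and let $\mu_n$ be the uniform distribution on them. Write $t^\pm=\max(\pm t,0)$ and
$$N=n+\tfrac12,\qquad \rho=N+\tfrac{\alpha+\beta}2,\qquad \rho_0=\tfrac{|\alpha|+|\beta|}2,\qquad m=1-x^2 .$$
We assume $\rho>\rho_0$. This is automatic if $n\ge2$ or if $\alpha,\beta\ge0$. Put
$$Q(x)=\rho^2m-\tfrac{\alpha^2}2(1+x)-\tfrac{\beta^2}2(1-x)=(\rho^2-\rho_0^2)m-\tfrac14\big(|\alpha|(1+x)-|\beta|(1-x)\big)^2 .$$
This quadratic has roots $x_\pm=c\pm h$ with $-1\le x_-<x_+\le1$. For $-1<x<1$ define the Langer-modified WKB phase by
$$\xi(x)=\int_{-1}^x\frac{\sqrt{Q^+(t)}}{1-t^2}\,dt,\qquad \Phi_n(x)=\beta^-+\frac{\xi(x)}\pi .$$

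The standard integrals $\frac1\pi\int_{x_-}^{x_+}\frac{\sqrt Q}{1\mp x}\,dx=\rho(1\mp c)-\sqrt{-Q(\pm1)}$ give $\xi(1)/\pi=\rho-\rho_0=N-\alpha^--\beta^-$. Hence
$$W_n=\frac1N\Big(\beta^-\delta_{-1}+\frac{\sqrt{Q^+}}{\pi m}\,dx+\alpha^-\delta_1\Big)$$
is a probability measure, a Wachter law. Its distribution function on $(-1,1)$ is $\Phi_n/N$.

Let $j_{\nu,k}$ be the $k$th positive zero of $J_\nu$, and $a_k$ the $k$th zero of $\mathrm{Ai}$. Define
$$B_\nu(z)=\nu^-+\frac1\pi\int_0^z\frac{\sqrt{(t^2-\nu^2)^+}}{t}\,dt,\qquad b_k(\nu)=B_\nu(j_{\nu,k}),\qquad \varepsilon_k(\nu)=b_k(\nu)-\big(k-\tfrac14\big).$$
For $z>|\nu|$ we have $\pi B_\nu(z)=\sqrt{z^2-\nu^2}-\nu\arccos(\nu/z)$. By Lemma 9, $b_1$ decreases from $1$ at $\nu=-1$, through $b_1(0)=j_{0,1}/\pi=0.7654\ldots$, to $0.7586\ldots$ at infinity.

Let $d_K$ denote the supremum distance between distribution functions.

**Theorem 1 (sharp finite-degree law).**
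$$d_K(\mu_n,W_n)\le\frac{b_1(\min(\alpha,\beta))}{n+\frac12}<\frac1{n+\frac12}.$$
For fixed $\alpha,\beta$, the sequence $(n+\frac12)\,d_K(\mu_n,W_n)$ is nondecreasing and tends to $b_1(\min(\alpha,\beta))$. So the constant is optimal for every pair $(\alpha,\beta)$.

Since $d_K$ is invariant under increasing affine maps, this applies to every normalisation in [DS], with no hypothesis on $\alpha_n,\beta_n$.

**Theorem 2 (every zero).**

(a) For fixed $\alpha,\beta,k$, the sequence $\Phi_n(x_{n,k})$, $n\ge k$, is nondecreasing and tends to $b_k(\beta)$.

(b) For $1\le k\le n$,
$$-\varepsilon_{n+1-k}(\alpha)\le\Phi_n(x_{n,k})-\big(k-\tfrac14\big)\le\varepsilon_k(\beta).$$

(c) We always have $|\Phi_n(x_{n,k})-(k-\frac14)|<\frac14$. If $\alpha,\beta\ge0$, then
$$\big|\Phi_n(x_{n,k})-\big(k-\tfrac14\big)\big|\le \frac{j_{0,1}}\pi-\frac34=0.01547\ldots\tag{1}$$
Both constants are optimal. For $2\le k\le n-1$, inequality (1) holds for all $\alpha,\beta>-1$.

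Thus, for $\alpha,\beta\ge0$, the rule $\Phi_n=k-\frac14$ locates every zero to within $1.55\%$ of a spacing in the phase variable. Replacing $k-\frac14$ by $b_k(\beta)$ makes the error tend to zero uniformly.

**Theorem 3 (uniform second-order law).** For $n\ge4$ and $k\le\lceil n/2\rceil$,
$$0\le b_k(\beta)-\Phi_n(x_{n,k})\le\frac1{\pi^2(2n-7)} .$$
The order $1/n$ is optimal.

The remaining zeros are covered by the *reflection* $x\mapsto-x$, $\alpha\leftrightarrow\beta$. It replaces $k$ by $n+1-k$ and $\Phi_n$ by $N-\Phi_n$.

**Corollary 4.**

(a) For $p,q\in[0,1]$, let $\Pi_{p,q}$ be the law on $[-1,1]$ with density proportional to $\sqrt{1-y^2}/((1-py)(1+qy))$. Let $\alpha_n,\beta_n>-1$ be arbitrary, and put $p_n=h/(1-c)$ and $q_n=h/(1+c)$. The uniform distribution on the points $(x_{n,k}-c)/h$ is within Kolmogorov distance $2/N$ of $\Pi_{p_n,q_n}$. It converges weakly if and only if $(p_n,q_n)$ converges.

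(b) Put $b_k(\infty)=\frac2{3\pi}|a_k|^{3/2}$. The inequalities, monotonicity and limits in Theorems 1–3 hold for the Laguerre polynomials $L_n^{(\beta)}$ with $\alpha=\infty$, and for the Hermite polynomials $H_n$ with $\alpha=\beta=\infty$. The respective phases are
$$\beta^-+\frac1{2\pi}\int_0^t\frac{\sqrt{(4Ns-(s-\beta)^2)^+}}{s}\,ds,\qquad \frac1\pi\int_{-\infty}^t\sqrt{(2N-s^2)^+}\,ds .$$

Following [K], let $A$ be the smaller root of
$$Q_K(x)=n(n+\alpha+\beta+1)m-\tfrac14\big((\alpha+\beta+2)x+\alpha-\beta\big)^2 ,$$
and let $R=2Q_K'(A)$. Put $\kappa=2^{2/3}|a_1|=3.7115\ldots$.

**Theorem 5 (Krasikov's conjecture).** Fix $k$, and put $\theta=1/n+1/\beta$ and $\ell=(1-x_-^2)^{2/3}Q'(x_-)^{-1/3}$. As $n,\beta\to\infty$ at arbitrary rates, uniformly in $\alpha>-1$,
$$x_{n,k}=x_-+\big(|a_k|+O(\theta^{2/3})\big)\ell,\tag{2}$$
$$x_{n,1}=A+\big(\kappa+O(\theta^{1/3})\big)(1-A^2)^{2/3}(2R)^{-1/3}.\tag{3}$$
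The condition $\beta\to\infty$ cannot be dropped. For $\alpha=\beta=0$, the coefficient in (3) tends to $j_{0,1}^2-1=4.78\ldots$.

The largest zero follows by reflection. So the conjecture holds at every edge whose parameter tends to infinity, and it is false without that restriction.

## 3. A positivity lemma

In Sections 3–5 we fix $\alpha,\beta$ and let $\rho>\rho_0$ be a real variable. A dot denotes $\partial_\rho$ at fixed $x$, and $D=m\,d/dx$.

For $x<x_+$ put $w=(x-x_-)/(2h)$ and
$$f(x)=\frac1{\rho h}\int_0^1\frac{dr}{\sqrt{(1-w)(1-r^2w)}} .\tag{4}$$
This function is analytic on $(-\infty,x_+)$. On $(x_-,x_+)$ we have $\sqrt Q=2\rho h\sqrt{w(1-w)}$. Since $\dot Q=2\rho m$, it follows that
$$\dot\xi(x)=\rho\int_{x_-}^x\frac{dt}{\sqrt{Q(t)}}=2\arcsin\sqrt w=\sqrt Q\,f .\tag{5}$$
Also $\dot\xi=0$ for $x\le x_-$, and $\dot\xi=\pi$ for $x\ge x_+$. To justify the differentiation, write $\sqrt{Q^+}$ as the integral of its nonnegative $\rho$-derivative and apply Tonelli's theorem. In particular, $\xi$ is $C^1$ in $(x,\rho)\in(-1,1)\times(\rho_0,\infty)$.

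Differentiating (5) in $x$ and continuing analytically gives
$$2Qf'+Q'f=2\rho\qquad(x<x_+).\tag{6}$$

Define the operator $M$ by $m\,Mg=D^3g-mDg+xmg$, that is,
$$Mg=m^2g'''-6xm\,g''+(7x^2-3)g'+xg .$$

**Lemma 6.** $Mf>0$ on $(-1,x_+)$.

*Proof.* By (4) it suffices to treat $g=((1-w)(1-r^2w))^{-1/2}$ for $0\le r\le1$. Put
$$P=\frac m{x_+-x}\ge1+x,\qquad S=\frac{mr^2}{2h(1-r^2w)}\ge0 .$$
Leibniz's rule gives
$$\frac{mg'}g=\frac{P+S}2,\qquad \frac{m^2g''}g=\frac{3P^2+2PS+3S^2}4,\qquad \frac{m^3g'''}g=\frac{15(P^3+S^3)+9PS(P+S)}8 .$$
Hence $8m\,Mg/g$ equals
$$F(P,S)=15(P^3+S^3)+9PS(P+S)-12x(3P^2+2PS+3S^2)+4(7x^2-3)(P+S)+8xm .$$
For $v=P-x\ge1$,
$$\partial_PF=45v^2+18xv+x^2-12+(18v-6x)S+9S^2>0 .$$
So $F(P,S)\ge F(1+x,S)$. Expanding,
$$\begin{aligned}F(1+x,S)&=(3-x)(1+x)^2+(13x^2-6x-3)S+(9-27x)S^2+15S^3\\&=(2-x)(1+x)^2+(1+x-3S)^2+3S+S\,(15S^2-27xS+13x^2).\end{aligned}$$
The last quadratic form is nonnegative because $27^2<4\cdot15\cdot13$. Hence $F>0$. ∎

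## 4. Monotonicity in the degree

Let $\sigma=(\alpha+\beta+1)/2$ and
$$u=(1-x)^{\alpha/2}(1+x)^{\beta/2}\,{}_2F_1\Big(\sigma-\rho,\sigma+\rho;\beta+1;\frac{1+x}2\Big).$$
For $\rho=n+\sigma$, the last factor is a nonzero multiple of $P_n^{(\alpha,\beta)}$. The hypergeometric equation reads
$$D^2u+Vu=0,\qquad V=Q-m/4.\tag{7}$$

**Proposition 7.** Suppose that $u$ has at least $k$ zeros in $(-1,1)$ when $\rho=\rho_1>\rho_0$. Then its $k$th zero $X(\rho)$ exists for all $\rho\ge\rho_1$. The function $\beta^-+\xi(X(\rho),\rho)/\pi$ is nondecreasing and tends to $b_k(\beta)$.

*Proof.* **Motion of the zero.** By (7), $(\dot u\,Du-u\,D\dot u)'=2\rho u^2$. Near $-1$, both $u$ and $\dot u$ are $(1+x)^{\beta/2}$ times analytic functions. So this Wronskian is $O((1+x)^{\beta+1})$ and vanishes at $-1$.

Every zero $X\in(-1,1)$ is simple and satisfies $\dot u(X)=-u'(X)\dot X$. This gives the classical formula
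$$-\frac{\dot X}{m(X)}\,(Du(X))^2=2\rho\int_{-1}^Xu^2\,dx .\tag{8}$$
Thus the zeros move smoothly to the left. They stay away from $-1$ locally uniformly in $\rho$, because the hypergeometric factor equals $1$ there. Hence the $k$th zero persists and is smooth in $\rho$.

**A virial identity.** On $(-1,x_+)$ put
$$H=f\,(Du)^2-(Df)\,u\,Du+\big(fV+\tfrac12D^2f\big)u^2 .$$
By (7), $DH=(2V\,Df+f\,DV+\frac12D^3f)u^2$. By (6), this says that
$$H'=\big(2\rho+\tfrac12Mf\big)u^2 .$$
Near $-1$ we have $Du=(\beta+O(1+x))u$ and $V=-\beta^2+O(1+x)$, while $Df$ and $D^2f$ are $O(1+x)$. Hence $H=O((1+x)^{\beta+1})\to0$. If $X<x_+$, we obtain
$$f(X)\,(Du(X))^2=\int_{-1}^X\big(2\rho+\tfrac12Mf\big)u^2\,dx .\tag{9}$$

**Monotonicity.** If $x_-<X<x_+$, then (5), (8), (9) and Lemma 6 give
$$\frac d{d\rho}\xi(X(\rho),\rho)=\sqrt{Q(X)}\Big(f(X)+\frac{\dot X}{m(X)}\Big)=\frac{\sqrt{Q(X)}}{2(Du(X))^2}\int_{-1}^X(Mf)\,u^2\,dx>0 .$$
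The derivative is $0$ if $X\le x_-$, and it is $\pi$ if $X\ge x_+$.

**The limit.** Put $x=-1+z^2/(2\rho^2)$ and let $\rho\to\infty$. Then
$$D=z\Big(1-\frac{z^2}{4\rho^2}\Big)\frac d{dz},\qquad Q\to z^2-\beta^2,\qquad Q\le z^2.\tag{10}$$
By dominated convergence and monotonicity in $z$, we have $\beta^-+\xi/\pi\to B_\beta(z)$ locally uniformly. The hypergeometric series tends locally uniformly to $\Gamma(\beta+1)(z/2)^{-\beta}J_\beta(z)$. By Hurwitz's theorem, the $z$-coordinate of $X$ tends to $j_{\beta,k}$. ∎

## 5. The Liouville normal form

On $(x_-,x_+)$ write $u=y\,U(\xi)$ with $y=Q^{-1/4}$. Since $D\xi=y^{-2}$, equation (7) becomes
$$U_{\xi\xi}+(1+\psi)U=0,\qquad \psi=\frac{G-m/4}Q,\qquad G=\frac{D^2y}y,$$
for $0<\xi<\pi(\rho-\rho_0)$.

Apply the same transformation to $(z\,d/dz)^2J_\beta+(z^2-\beta^2)J_\beta=0$. It gives a solution $U_\infty=(z^2-\beta^2)^{1/4}J_\beta$ in the variable $\xi=\pi(B_\beta(z)-\beta^-)>0$, with $\psi$ replaced by
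$$\psi_\infty=\frac1{4(z^2-\beta^2)}+\frac{3\beta^2}{2(z^2-\beta^2)^2}+\frac{5\beta^4}{4(z^2-\beta^2)^3}.$$
This is positive and decreasing in $\xi$.

**Lemma 8.** $\psi(\xi)>\psi_\infty(\xi)>0$ for $0<\xi<\pi(\rho-\rho_0)$.

*Proof.* By (6), $\dot Q=2Q\,Df+f\,DQ$. Hence $\dot y=f\,Dy-\frac12(Df)y$. Inserting this in $\dot G\,y=D^2\dot y-G\dot y$ gives the usual variation formula for a Schwarzian derivative:
$$\dot G=2G\,Df+f\,DG-\tfrac12D^3f .$$
So $K=G-m/4$ satisfies $\dot K=2K\,Df+f\,DK-\frac12m\,Mf$.

By (5), differentiation in $\rho$ at fixed $\xi$ is the operator $\partial_\rho-fD$. Applying it to $\psi=K/Q$ gives
$$(\partial_\rho-fD)\psi=-\frac{m\,Mf}{2Q}<0 .$$
Thus $\psi(\xi)$ strictly decreases in $\rho$. In (10), $Q$ is a polynomial in $z$ whose coefficients converge, and $m\to0$. Therefore the limit of $\psi(\xi)$ is $\psi_\infty(\xi)$. ∎

## 6. The Bessel constants

The next lemma uses classical tools. The estimate of Watson's integral follows Elbert (see [E]). For $\nu\ge0$, the positivity of $\varepsilon_k$ is also in [FLPS].

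**Lemma 9.** Let $\nu>-1$.

(i) $b_k(\nu)$ is strictly decreasing in $\nu$.

(ii) $0\le\varepsilon_{k+1}(\nu)\le\varepsilon_k(\nu)$.

(iii) $b_1(\nu)\to1$ as $\nu\downarrow-1$. For $k\ge2$,
$$\varepsilon_k(\nu)\le\varepsilon_{k-1}(0)\le\frac1{8\pi^2(k-7/4)}.$$

(iv) For fixed $k$, $b_k(\nu)=\frac2{3\pi}|a_k|^{3/2}+O(\nu^{-2/3})$ as $\nu\to\infty$.

*Proof.* (i) Write $j=j_{\nu,k}$. Watson's formula [W, §15.6] is
$$\frac{dj}{d\nu}=2j\int_0^\infty K_0(2j\sinh t)\,e^{-2\nu t}\,dt>0 .$$
Since $j>\nu$ for $\nu\ge0$, the set where $j\le|\nu|$ is empty or an initial segment of $(-1,0)$. On that set $b_k(\nu)=-\nu$.

Where $j>|\nu|$, use $\sinh t>t$, the monotonicity of $K_0$, and $\int_0^\infty e^{-at}K_0(t)\,dt=\arccos a/\sqrt{1-a^2}$ for $|a|<1$. These give
$$\pi b_k'(\nu)=\sqrt{1-\nu^2/j^2}\,\frac{dj}{d\nu}-\arccos\frac\nu j<0 .$$

(ii) Put $\eta_k=\pi(b_k(\nu)-\nu^-)$. The function $U_\infty$, with $\beta=\nu$, has no zero in $(\eta_k,\eta_{k+1})$. Since $\psi_\infty>0$, Sturm comparison gives $\eta_{k+1}-\eta_k\le\pi$, so $\varepsilon_{k+1}\le\varepsilon_k$. McMahon's formula $j_{\nu,k}=(k+\frac\nu2-\frac14)\pi+o(1)$ gives $\varepsilon_k\to0$.

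(iii) As $\nu\downarrow-1$, the function $(z/2)^{-\nu}J_\nu(z)$, whose zeros are real, tends locally uniformly to $-(z/2)J_1(z)$. So $j_{\nu,1}\to0$, and $j_{\nu,k}\to j_{1,k-1}$ for $k\ge2$. Since $B_{-1}=1+B_1$, we get $b_1(\nu)\to1$ and $\varepsilon_k(\nu)\to\varepsilon_{k-1}(1)$. By (i), $\varepsilon_k(\nu)\le\varepsilon_{k-1}(1)\le\varepsilon_{k-1}(0)$.

For $\nu=0$ we have $\psi_\infty=1/(4\xi^2)$ and $\eta_i\ge(i-\frac14)\pi$. Sturm comparison gives
$$\eta_{i+1}-\eta_i\ge\pi\Big(1+\frac1{4\eta_i^2}\Big)^{-1/2}\ge\pi-\frac\pi{8\eta_i^2}.$$
Therefore
$$\varepsilon_i(0)-\varepsilon_{i+1}(0)\le\frac1{8\pi^2(i-\frac14)^2}\le\frac1{8\pi^2}\Big(\frac1{i-\frac34}-\frac1{i+\frac14}\Big).$$
Now sum over $i\ge k-1$.

(iv) Combine $j_{\nu,k}=\nu+2^{-1/3}|a_k|\nu^{1/3}+O(\nu^{-1/3})$ [DLMF, §10.21] with $\pi B_\nu(\nu(1+s))=\frac{2\sqrt2}3\nu s^{3/2}(1+O(s))$. ∎

## 7. Proofs of Theorems 1–3 and Corollary 4

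Write $\phi_k=\Phi_n(x_{n,k})$ and $\xi_k=\xi(x_{n,k})$. The solution $U$ has no zero in $(\xi_k,\xi_{k+1})$. This remains true if $x_{n,k}$ or $x_{n,k+1}$ lies outside $(x_-,x_+)$.

**Proof of Theorem 2.** Part (a) is Proposition 7 restricted to $\rho=n+\sigma$. It gives $\phi_k\le b_k(\beta)$, and reflection gives $N-\phi_k\le b_{n+1-k}(\alpha)$. These two inequalities are (b).

By Lemma 9, $\varepsilon_k(\nu)<\frac14$ always, and $\varepsilon_k(\nu)\le\varepsilon_1(0)$ if $\nu\ge0$ or $k\ge2$. This proves the bounds in (c). Optimality follows from (a) with $k=1$, taking $\beta\downarrow-1$ and $\beta=0$ respectively. ∎

**Proof of Theorem 1.** The distribution function of $W_n$ is monotone, and it is continuous at the zeros. So
$$d_K(\mu_n,W_n)=\max_k\max\Big(\frac kn-\frac{\phi_k}N,\ \frac{\phi_k}N-\frac{k-1}n\Big).$$
Lemma 8 and Sturm comparison give $\phi_{k+1}-\phi_k\le1<N/n$. Thus the first expression increases in $k$ and the second decreases. Consequently
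$$N\,d_K(\mu_n,W_n)=\max(\phi_1,\ N-\phi_n).$$
By Theorem 2(a) and reflection, both entries are nondecreasing in $n$, with limits $b_1(\beta)$ and $b_1(\alpha)$. Parts (i) and (iii) of Lemma 9 finish the proof. ∎

**Proof of Theorem 3.** Put $\eta_k=\pi(b_k(\beta)-\beta^-)$ and $d_k=\eta_k-\xi_k=\pi(b_k(\beta)-\phi_k)\ge0$. We claim that $d_k\le d_{k+1}$ for $k<n$.

Suppose not, and choose $d$ with $d_{k+1}<d<d_k$. Then $0<d<\eta_k$, so $\eta_k<\eta_{k+1}$ are zeros of $U_\infty$. Moreover,
$$\xi_k<\eta_k-d<\eta_{k+1}-d<\xi_{k+1}.$$
Thus $U_\infty(\cdot+d)$ has two zeros in $(\xi_k,\xi_{k+1})$. On this interval $\psi(\xi)>\psi_\infty(\xi)>\psi_\infty(\xi+d)$ by Lemma 8. Sturm comparison forces $U$ to vanish there, a contradiction.

Let $l=\lceil n/2\rceil$. Both $l$ and $n+1-l$ are at least $n/2\ge2$. For $k\le l$, Theorem 2(b) and Lemma 9(iii) give
$$\frac{d_k}\pi\le\frac{d_l}\pi\le\varepsilon_l(\beta)+\varepsilon_{n+1-l}(\alpha)\le\frac1{\pi^2(2n-7)} .$$

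For $\alpha=\beta=0$ and $n=2k-1$, symmetry gives $\phi_k=k-\frac14$. The error is then $\varepsilon_k(0)\sim1/(4\pi^2n)$, by McMahon's expansion $j_{0,k}=(k-\frac14)\pi+\frac1{8\pi k}+O(k^{-2})$. ∎

**Proof of Corollary 4.** (a) Removing the atoms of $W_n$ and renormalising changes its distribution function by at most $\max(\alpha^-,\beta^-)/N<1/N$. In the variable $(x-c)/h$, the resulting law is $\Pi_{p_n,q_n}$. Theorem 1 now gives the bound $2/N$.

The map $(p,q)\mapsto\Pi_{p,q}$ is continuous on $[0,1]^2$, since the unnormalised densities are dominated by $2/\sqrt{1-y^2}$. It is injective, since the density determines the polynomial $(1-py)(1+qy)$. Hence it is a homeomorphism onto its compact image, which gives the convergence criterion.

(b) Fix $n$ and let $\alpha\to\infty$ in the classical limits
$$P_n^{(\alpha,\beta)}\Big(\frac{2t}\alpha-1\Big)\to(-1)^nL_n^{(\beta)}(t),\qquad \alpha^{-n/2}P_n^{(\alpha,\alpha)}\Big(\frac t{\sqrt\alpha}\Big)\to\frac{H_n(t)}{2^nn!}.$$
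The rescaled zeros converge, and $\Phi_n$ converges to the stated phases by dominated convergence. The non-strict inequalities and the monotonicity pass to the limit. The strict bounds follow from $b_1<1$. The limits as $n\to\infty$ follow from the bound of Theorem 3 and its reflection. ∎

## 8. Proof of Theorem 5

Assume that $\theta$ is small. All implied constants depend at most on $k$.

**Scales.** The coefficients of $Q$ give
$$\rho^4h^2=N(N+\alpha)(N+\beta)(N+\alpha+\beta),\qquad \rho^2(1+x_-)(1+x_+)=\beta^2,$$
$$2\rho^2(1+c)=N(N+\alpha)+(N+\beta)(N+\alpha+\beta),$$
together with the reflected formula for $1-c$. Hence
$$1+x_+\asymp1+c\asymp\frac{N+\beta}\rho,\qquad 1-x_-\asymp1-c\asymp\frac{N+\alpha}\rho .$$

Put $m_-=1-x_-^2$ and
$$T=\frac{(N+\alpha)(N+\beta)}{N\rho},\qquad E=\ell\,Q'(x_-)=\Big(\frac{m_-}\ell\Big)^2=(2\rho^2h\,m_-)^{2/3}.$$
We have $T\gtrsim1$, because the larger of $N+\alpha$ and $N+\beta$ is at least $\rho$, and the smaller is at least $N-1$. Also $\theta\asymp(N+\beta)/(N\beta)$ and $N\theta\ge1$. Therefore
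$$h\asymp\frac{N\sqrt T}\rho,\qquad m_-\asymp\frac T{\rho N\theta^2},\qquad E\asymp T\theta^{-4/3}.$$
It follows that
$$\frac\ell{1-x_-}\le\frac\ell{2h}\asymp\frac{\theta^{-4/3}}{N^2}\le\theta^{2/3},\qquad \frac\ell{1+x_-}=\frac{1-x_-}{\sqrt E}\lesssim\theta^{2/3}.$$

**Proof of (2).** For $x=x_-+\ell t$ with $t$ bounded, these estimates give
$$Q(x)=Et\,\big(1+O(\theta^{2/3})\big),\qquad m=m_-\big(1+O(\theta^{2/3})\big).\tag{11}$$
So $\xi(x)=\frac23t^{3/2}(1+O(\theta^{2/3}))$ for bounded $t\ge0$. By Theorem 3 and Lemma 9(iv),
$$\xi(x_{n,k})=\tfrac23|a_k|^{3/2}+O(\theta^{2/3}).$$
Since $\xi$ is monotone, (2) follows.

**Proof of (3).** Put $\lambda=\frac12(\alpha(1+x)-\beta(1-x))$. Then
$$Q=N(N+\alpha+\beta)m-\lambda^2,\qquad Q-Q_K=\Big(\frac14+\frac{\alpha+\beta}2\Big)m+2\lambda x+x^2 .$$
For $|t|\le1$ we have $\rho m=O(T/\theta)$. The first identity and (11) give $\lambda^2=O(T/\theta^2)$. Hence $Q-Q_K=O(T/\theta)=O(\theta^{1/3}E)$.

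So the quadratic polynomial $Q_K(x_-+\ell t)/E-t$ is $O(\theta^{1/3})$ on $[-1,1]$, and the same holds for its coefficients. Thus $Q_K$ has a root at $t=O(\theta^{1/3})$ with positive derivative. By concavity this root is $A$. We obtain
$$A=x_-+O(\theta^{1/3})\ell,\qquad R=2Q'(x_-)\big(1+O(\theta^{1/3})\big).$$
With (11), this gives $(1-A^2)^{2/3}(2R)^{-1/3}=2^{-2/3}\ell\,(1+O(\theta^{1/3}))$. Now (3) follows from (2).

**The case $\alpha=\beta=0$.** With $r=2n+1$ we have $1-A^2=4/(r^2+3)$ and $R\sim r^2$. Both $1+A$ and $(1-A^2)^{2/3}(2R)^{-1/3}$ are therefore asymptotic to $2/r^2$. The limit in Section 4 gives $1+x_{n,1}\sim2j_{0,1}^2/r^2$. So the coefficient tends to $j_{0,1}^2-1$. ∎

**The Laguerre case of the conjecture.** The error in (3) is uniform, so we may put $x=2t/\alpha-1$ and let $\alpha\to\infty$ in (3) and in its reflection. Then $Q_K\to(t_+-t)(t-t_-)$, where $t_\pm=(\sqrt{n+\beta+1}\pm\sqrt n)^2$. The smallest and largest zeros of $L_n^{(\beta)}$ are therefore
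$$t_-+\big(\kappa+O(\theta^{1/3})\big)\frac{t_-^{2/3}}{(t_+-t_-)^{1/3}}\qquad\text{and}\qquad t_+-\big(\kappa+O(n^{-1/3})\big)\frac{t_+^{2/3}}{(t_+-t_-)^{1/3}} .$$
The first formula holds as $n,\beta\to\infty$. The second holds as $n\to\infty$, uniformly in $\beta>-1$.
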